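# The Exact Error Probability of Analog Compression without Phase Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the least probability of error with which a random vector $\mathbf x$ in $\mathbb R^n$ or $\mathbb C^n$ can be recovered, up to a global phase, from $m$ magnitudes $|A\mathbf x|$. For every source and almost all matrices $A$, it equals the mass of the absolutely continuous part of the law of $|A\mathbf x|$, minus an explicit integral over the $m$-rectifiable part of the source. This turns the achievability bound of Riegler and Tauböck (2015) into an identity. The optimal rate for generic matrices is then given by Hausdorff dimension, and it can be $0$ for an i.i.d. source whose Minkowski rate is $1$. The rate remains achievable when the rows are confined to an analytic family, such as Vandermonde rows.

## I. Introduction

Detectors in crystallography and ptychography record intensities and lose phases. In the finite-dimensional model, a vector $x\in\mathbb K^n$, with $\mathbb K\in\{\mathbb R,\mathbb C\}$, is observed through the entrywise modulus $|Ax|$, where $A\in\mathbb K^{m\times n}$. The task of *phase retrieval* is to find $x$ up to a scalar of modulus one.

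Without prior information, recovering all real vectors takes $2n-1$ measurements [2]. Almost all complex vectors can be recovered from $2n$ generic measurements [3], and Xu [4] recently showed that for $n\ge2$ no smaller system does this.

A prior distribution can lower these numbers. Working in the framework of Wu and Verdú [5], Riegler and Tauböck [1] proved the following for $\mathbb K=\mathbb R$. If $\mathbf x$ lies with probability at least $1-\varepsilon$ in a set of lower Minkowski dimension less than $m$, then almost every $A$ has a decoder with error probability at most $\varepsilon$. For linear measurements, Alberti et al. [6] weakened the hypothesis to modified Minkowski dimension. Barański, Gutman, and Śpiewak weakened it to vanishing $m$-dimensional Hausdorff measure [7], and proved a converse for Hausdorff dimension above $m$ [8].

The closest work is that of Tasso [9], which reaches the critical dimension. He shows that typical orthogonal projections are almost surely injective if the *entire* projected measure is singular [9, Thm. 1.2], and he derives a characterization of almost sure injectivity. He also shows that atoms of the conditional measures over the absolutely continuous part come from a rectifiable measure [9, Thm. 1.4]. His theory has versions for metric spaces [9] and for transversal families of maps [10].

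*Contributions:* Our main result, Theorem 2, gives the exact error probability for every source, every $m$, both fields, and almost every matrix. Its key step shows that decoding succeeds over the singular part of the measurement distribution even when an absolutely continuous part is also present. The singular part changes with $A$, so it cannot be split off from the source in advance and treated by [9, Thm. 1.2]. Theorem 1 deduces the optimal rate, with a converse.

Theorem 3 extends achievability to matrices whose rows lie in an analytic family, with no transversality assumption. A real matrix then needs only $m$ free parameters instead of $mn$. To our knowledge, the key step and Theorem 3 are new for linear measurements as well. Finally, Lemma 1 shows that for *optimal* real matrices, losing the signs costs at most one measurement, whatever the source.

*Notation:* Random objects are bold, and "a.a." refers to Lebesgue measure unless another measure is named. We write $u\sim v$ if $uu^*=vv^*$. Self-adjoint matrices carry the Frobenius norm, and $\mathcal X=\{uu^*:u\in\mathbb K^n\}$. If $A$ has rows $a_1^*,\dots,a_m^*$, we set
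$$\Phi_AX=(a_i^*Xa_i)_{i=1}^m .$$
This map is linear in $X$, and $\Phi_A(xx^*)$ is the entrywise square of $|Ax|$. On $\mathbb R^m$ we use the maximum norm $|\cdot|_\infty$. Closed balls are written $B(\cdot,r)$. The distance between two measurement matrices is $\max_i\|a_i-a_i'\|$, and $Q(A,t)$ is the corresponding open ball. Its Lebesgue measure $\operatorname{vol}Q(A,t)$ is proportional to $t^N$, where $N=mn\dim_{\mathbb R}\mathbb K$. We write $\Phi_A\tau$ for an image measure, $\tau|_S$ for a restriction, $\tau_1\wedge\tau_2$ for the minimum of two measures, and $\mathcal H^m$ for Hausdorff measure.

## II. Main Results

**Definition 1** (Source). The source vector $\mathbf x\in\mathbb K^n$ consists of the first $n$ terms of a stochastic process. We denote by $\mu$ the law of $\mathbf X=\mathbf x\mathbf x^*$, and by
$$d(X)=\liminf_{r\to0}\frac{\log\mu(B(X,r))}{\log r}$$
its lower local dimension. Any distribution on $\mathbb K^n$ is allowed.

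**Definition 2** (Error probability, achievable rate). For $A\in\mathbb K^{m\times n}$, let
$$P_e(A)=\inf_g\mathrm P[g(|A\mathbf x|)\not\sim\mathbf x],$$
where $g$ ranges over Borel decoders. The infimum is attained, as shown in Section III. A rate $R>0$ is $\varepsilon$-achievable if for all large $n$ some matrix with $\lfloor Rn\rfloor$ rows has $P_e(A)\le\varepsilon$.

**Definition 3** (Hausdorff dimension compression rate). For $0<\varepsilon<1$, let
$$R_{\mathrm H}(\varepsilon)=\limsup_{n\to\infty}\frac1n\inf\{\dim_{\mathrm H}\mathcal U:\ \mathcal U\subseteq\mathcal X\text{ Borel},\ \mu(\mathcal U)\ge1-\varepsilon\}.$$

The rate $\underline R_{\mathrm B}(\varepsilon)$ of [1] is defined in the same way, using the lower Minkowski dimension of bounded subsets of $\mathbb R^n$. Since $x\mapsto xx^*$ is locally Lipschitz, $R_{\mathrm H}(\varepsilon)\le\underline R_{\mathrm B}(\varepsilon)$. A gap between the two kinds of dimension was exhibited in [7]. It can be maximal even for an i.i.d. source.

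**Example 1.** Split the binary digits of a number in $[0,1]$ into the blocks $I_k=\{k!,\dots,(k+1)!-1\}$. Independently for each $k$, fill $I_k$ with zeros with probability $p_k=1/\log(k+2)$, and with fair bits otherwise. Let the entries of $\mathbf x$ be i.i.d. with this law.

Since $\sum_kp_k^n=\infty$, almost surely there are infinitely many $k$ for which block $k$ vanishes in all $n$ entries. For such $k$, the vector lies in one of $2^{n(k!-1)}$ cubes of side $2^{1-(k+1)!}$. The set of points with this property for infinitely many $k$ has Hausdorff dimension $0$. Hence $R_{\mathrm H}(\varepsilon)=0$.

Now let $l\in I_k$. With probability at least $1-2np_{k-1}\to1$, blocks $k-1$ and $k$ are filled with fair bits in all entries. The part of this event in any dyadic cube of side $2^{-l}$ has probability at most $2^{-nl(1-1/k)}$. Thus every bounded set of positive probability has lower Minkowski dimension $n$, and $\underline R_{\mathrm B}(\varepsilon)=1$.

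**Theorem 1.** *Let $0<\varepsilon<1$, $R>0$, and $m=\lfloor Rn\rfloor$.*

(i) *If $R>R_{\mathrm H}(\varepsilon)$, then for all large $n$ we have $P_e(A)\le\varepsilon$ for a.a. $A\in\mathbb K^{m\times n}$. The same holds for the Vandermonde matrix with rows $(1,z_i,\dots,z_i^{n-1})$, for a.a. $(z_1,\dots,z_m)\in\mathbb K^m$.*

(ii) *If $R<R_{\mathrm H}(\varepsilon)$, then for infinitely many $n$ we have $P_e(A)>\varepsilon$ for a.a. $A\in\mathbb K^{m\times n}$.*

*Proof.* In case (i), for large $n$ there is a set $\mathcal U$ with $\mu(\mathcal U)\ge1-\varepsilon$ and $\mathcal H^m(\mathcal U)=0$. Then $\Phi_A(\mathcal U)$ is Lebesgue null for every $A$. So the absolutely continuous part of $\Phi_A\mu$ has mass at most $\varepsilon$, and Theorems 2 and 3 below apply.

In case (ii), recall that $\dim_{\mathrm H}\{d\le s\}\le s$ for every $s\geq 0$ [14, Prop. 2.3]. Hence $\mu\{d\le m\}<1-\varepsilon$ for infinitely many $n$, and (2) below applies. ∎

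To state the main result we need two quantities. A set is called $m$-rectifiable if, up to an $\mathcal H^m$-null set, it is covered by countably many Lipschitz images of subsets of $\mathbb R^m$.

**Definition 4** (Absolutely continuous mass, recoverable mass). Let $\alpha(A)$ be the total mass of the absolutely continuous part of $\nu_A=\Phi_A\mu$.

Among the $m$-rectifiable Borel sets $E\subseteq\mathcal X$ with $\mu|_E\ll\mathcal H^m$, choose one of maximal $\mu$-measure. Such a set exists because the class is closed under countable unions. Write
$$\mu_{\mathrm r}=\mu|_E=f\,\mathcal H^m|_E,\qquad \mu_{\mathrm u}=\mu-\mu_{\mathrm r}.$$
Let $J_A(X)$ be the absolute determinant of $\Phi_A$ on the approximate tangent plane of $E$ at $X$. With $\max\emptyset=0$, set
$$\beta(A)=\int_{\mathbb R^m}\max\Big\{\frac{f(X)}{J_A(X)}:\ X\in E,\ \Phi_AX=y,\ J_A(X)>0\Big\}\,dy .$$

**Theorem 2.** *For every source, all $m,n\ge1$, and a.a. $A\in\mathbb K^{m\times n}$,*
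$$P_e(A)=\alpha(A)-\beta(A).\tag{1}$$
*In particular, $P_e(A)=\alpha(A)$ if $\mu_{\mathrm r}=0$. Moreover, for a.a. $A$,*
$$\mathrm P[d(\mathbf X)>m]\ \le\ P_e(A)\ \le\ \mathrm P[d(\mathbf X)\ge m].\tag{2}$$

*Proof.* See Section III. ∎

**Theorem 3.** *Let $\Omega\subseteq\mathbb R^p$ be open and connected, and let $a:\Omega\to\mathbb K^n$ be real analytic. Assume that $|a(z)^*u|=|a(z)^*v|$ for all $z\in\Omega$ implies $u\sim v$. For $z=(z_1,\dots,z_m)\in\Omega^m$, let $A(z)$ have rows $a(z_i)^*$. Then, for every source and a.a. $z\in\Omega^m$,*
$$P_e(A(z))\le\alpha(A(z)).$$

*Proof.* See Section VI. ∎

Two polynomials over $\mathbb K$ with the same modulus on $\mathbb K$ differ by a unimodular constant, so Vandermonde rows satisfy the hypothesis. For the same reason, so do the rows $(e^{-(k-b)^2-i\omega k})_k$ with $(b,\omega)\in\mathbb R^2$, which sample a spectrogram with Gaussian window.

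**Remark 1.** The hypothesis of [1, Prop. 1] gives $\alpha(A)\le\varepsilon$ for every $A$, so (1) contains that result. For the source of Example 1, the theorem of [1] certifies no rate below $1$. By (2), a single generic magnitude recovers this source almost surely, for every $n$. The bounds (2) are the phaseless counterpart of results in [7], [8], while (1) also settles the event $d(\mathbf X)=m$.

**Remark 2.** Suppose that $\mu$ is carried by a set of $\sigma$-finite $\mathcal H^m$-measure and that $\mu_{\mathrm r}=0$. Almost every fiber of $\Phi_A$ meets this set in a countable set [13, 2.10.25]. By (5) below, $\alpha(A)=0$, and hence $P_e(A)=0$, for a.a. $A$. For real linear measurements this is due to Tasso [9].

For a complex example, take $\mathbf x=(1,\mathbf c_1,\dots,\mathbf c_m)$ with $m\geq2$, where the $\mathbf c_i$ are independent and uniform on the four-corner Cantor set in $\mathbb C$. Then $m$ generic magnitudes give error probability $0$, whereas $m-1$ give error probability $1$.

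**Remark 3.** We prove only the upper bound for the restricted families of Theorem 3. As in [1], decoders are merely measurable, and no claim is made about noise or running time.

For arbitrary rather than generic real matrices, the two measurement models can be compared directly.

**Lemma 1.** *Let $\mathbb K=\mathbb R$. A code that recovers $\mathbf x$ from $m$ linear measurements can be converted into a code that recovers $\pm\mathbf x$ from $m+1$ magnitudes, with no larger error probability. Likewise, $m$ magnitudes can be replaced by $m+1$ linear measurements. Hence, for every source, the two models have the same infimum of $\varepsilon$-achievable rates.*

*Proof.* Let $F$ be the matrix and $h$ the decoder of a linear code. We may condition on the event $h(F\mathbf x)=\mathbf x$. By Fubini's theorem there is a vector $b$ such that, almost surely,
$$b^{\mathsf T}\big(\mathbf x+h(-F\mathbf x)\big)=0\quad\Longrightarrow\quad h(-F\mathbf x)=-\mathbf x .$$
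The vector $\mathbf w=(F\mathbf x,b^{\mathsf T}\mathbf x)$ lies in the graph $\Gamma$ of $b^{\mathsf T}h$, which is a null subset of $\mathbb R^{m+1}$. For the source $\mathbf w$, every square matrix therefore has $\alpha=0$. By Theorem 2, some square matrix $H$ allows recovery of $\{\mathbf w,-\mathbf w\}$ from $|H\mathbf w|$.

The decoder selects one of these two vectors that lies in $\Gamma$ and applies $h$ to its first $m$ entries. If it selects $\mathbf w$, the output is $\mathbf x$. If it selects $-\mathbf w$, the output is $-\mathbf x$, by the choice of $b$.

The reverse conversion follows the idea of [1, Lem. 1]. Suppose that $g(|Ax|)=\pm x$. If $Ax\neq0$, then $Ax$ determines the sign. If $Ax=0$, then $x=\pm g(0)$, and the extra measurement $g(0)^{\mathsf T}x$ determines $x$. ∎

## III. Proof of Theorem 2

Let $\mu_{A,y}$ be the conditional law of $\mathbf X$ given $\Phi_A\mathbf X=y$. Then
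$$1-P_e(A)=\int\max_X\mu_{A,y}(\{X\})\,d\nu_A(y).\tag{3}$$
Indeed, no decoder does better than choosing a heaviest atom. The pairs $(y,X)$ for which $X$ is a heaviest atom form a Borel set with finite sections, so the choice can be made in a Borel way by the Lusin–Novikov theorem.

For a finite measure $\tau$ on $\mathcal X$, let $\rho$ be the density of the absolutely continuous part of $\Phi_A\tau$, and let $\tau_{A,y}$ be its conditional laws. Define the *slices* $\sigma_{A,y}[\tau]=\rho(y)\tau_{A,y}$. For each Borel set $S$, the function $y\mapsto\sigma_{A,y}[\tau](S)$ is the density of the absolutely continuous part of $\Phi_A(\tau|_S)$. Thus slicing commutes with sums and restrictions, up to null sets of $y$.

Let $\nu_A^{\mathrm s}$ be the singular part of $\nu_A$. In Sections IV and V we show that, for a.a. $A$,
$$\mu_{A,y}\text{ is a point mass for }\nu_A^{\mathrm s}\text{-a.a. }y,\tag{4}$$
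$$\sigma_{A,y}[\mu_{\mathrm u}]\text{ has no atoms for a.a. }y.\tag{5}$$

It remains to slice $\mu_{\mathrm r}$. The matrices $aa^*$ span the self-adjoint matrices. So on any given $m$-plane, some $m$ of the functionals $X\mapsto a^*Xa$ are linearly independent. Consequently $J_A(X)^2$ is a nonzero polynomial in the real coordinates of $A$. By Fubini's theorem, for a.a. $A$ we have $J_A>0$ $\mu_{\mathrm r}$-almost everywhere. The area formula [13, §3.2] then shows that $\Phi_A\mu_{\mathrm r}$ is absolutely continuous, and that for a.a. $y$
$$\sigma_{A,y}[\mu_{\mathrm r}]=\sum_{X\in E,\ \Phi_AX=y}\frac{f(X)}{J_A(X)}\,\delta_X .$$

By (4), the singular part of $\nu_A$ contributes $1-\alpha(A)$ to (3). By (5), the absolutely continuous part contributes
$$\int\max_X\sigma_{A,y}[\mu](\{X\})\,dy=\beta(A).$$
This proves (1).

The set $\{d<m\}$ is a countable union of sets of dimension less than $m$. Its image under $\Phi_A$ is therefore null, which gives the upper bound in (2).

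The set $\{d>m\}$ is a countable union of bounded Borel sets $K$ such that, for some $s>m$, the bound $\mu(B(X,r))\le r^s$ holds uniformly for $X\in K$ and small $r$. For such $K$,
$$\int_K\int_K\|X-X'\|^{-m}\,d\mu\,d\mu<\infty .$$
Lemma 2 below, with $\tau_1=\tau_2=\mu|_K$, together with (6), shows that $\Phi_A(\mu|_K)$ is absolutely continuous for a.a. $A$. Also, $\mu_{\mathrm r}$ has positive upper $m$-density $\mu_{\mathrm r}$-almost everywhere [12, Ch. 6], so $\mu_{\mathrm r}\{d>m\}=0$. Hence
$$\alpha(A)\ge\mu_{\mathrm r}(\mathcal X)+\mu\{d>m\}.$$
Since $\beta(A)\le\mu_{\mathrm r}(\mathcal X)$, the lower bound in (2) follows. ∎

## IV. Proof of (4)

For each $X\in\mathcal X\setminus\{0\}$, a.a. matrices $A$ satisfy $\Phi_AX\in(0,\infty)^m$. By Fubini's theorem, for a.a. $A$,
$$\Phi_AX\in(0,\infty)^m\quad\text{for }\mu\text{-a.a. }X\ne0.\tag{6}$$
Thus $\mu_{A,y}=\delta_0$ for $\nu_A$-a.a. $y$ outside the open orthant, and only the orthant needs attention.

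For $L\ge1$, call $(A,X)$ *$L$-regular* if $\|X\|\le L$ and, for all $i$, both $\|a_i\|\le L$ and $a_i^*Xa_i\ge1/L$. By Lemma 5, there is $c_L>0$ such that every $L$-regular pair satisfies
$$\|(X-X')a_i\|\ge c_L\|X-X'\|\qquad\text{for all }i\text{ and all }X'\in\mathcal X\text{ with }\|X'\|\le L.\tag{7}$$

The next lemma uses the energy method of Kaufman [15]; see [12, Thm. 9.7], and [16] for mutual energies. Here it is applied to the *minimum* of two image measures, neither of which need be absolutely continuous.

**Lemma 2.** *Let $\tau_1,\tau_2$ be finite measures on $\mathcal X$ with bounded supports, such that*
$$\iint\|X-X'\|^{-m}\,d\tau_1(X)\,d\tau_2(X')<\infty .$$
*Then, for a.a. $A$, the measure $\Phi_A\tau_1\wedge\Phi_A\tau_2$ is absolutely continuous on $(0,\infty)^m$.*

*Proof.* Take an integer $L$ such that both supports lie in $B(0,L)$, and fix $X\ne X'$ in these supports. Let $t_0$ be given by Lemma 4 with $c=c_L$. The set of $A$ for which $(A,X)$ is $L$-regular can be covered by balls of radius $t_0$ centered in that set, whose number depends only on $L,m,n$. Apply (10) in each ball with $W=(X-X')/\|X-X'\|$, which is permitted by (7). This gives
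$$\operatorname{vol}\{A:(A,X)\text{ is $L$-regular},\ |\Phi_A(X-X')|_\infty\le\delta\}\le C\delta^m\|X-X'\|^{-m}.$$

Define
$$D_\delta(A)=\delta^{-m}(\tau_1\times\tau_2)\{(X,X'):(A,X)\text{ is $L$-regular},\ |\Phi_A(X-X')|_\infty\le\delta\}.$$
By Fubini's theorem, $\int D_\delta(A)\,dA$ is bounded uniformly in $\delta$. By Fatou's lemma, $\liminf_kD_{2^{-k}}(A)<\infty$ for a.a. $A$.

Fix such an $A$ whose rows have norm at most $L$. Let $\lambda$ be the restriction of $\Phi_A\tau_1\wedge\Phi_A\tau_2$ to $[1/L,\infty)^m$. Then
$$\int\delta^{-m}\lambda(B(y,\delta))\,d\lambda(y)\le D_\delta(A).$$
A second use of Fatou's lemma shows that $\lambda$ has finite lower density $\lambda$-almost everywhere. Therefore $\lambda$ is absolutely continuous [12, Thm. 2.12]. Now let $L\to\infty$. ∎

Apply Lemma 2 to $\mu|_{K_1}$ and $\mu|_{K_2}$ for each of the countably many pairs $K_1,K_2$ of disjoint closed balls with rational centers and radii. The measure $\Phi_A(\mu|_{K_j})$ has density $\mu_{A,y}(K_j)$ with respect to $\nu_A$. Hence, for a.a. $A$ and $\nu_A^{\mathrm s}$-a.a. $y\in(0,\infty)^m$, all these pairs satisfy
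$$\min\{\mu_{A,y}(K_1),\mu_{A,y}(K_2)\}=0 .$$
The support of $\mu_{A,y}$ therefore cannot contain two points. This proves (4). ∎

## V. Proof of (5)

For $\mathbb K=\mathbb R$, statement (5) can be deduced from [9, Thm. 1.4]. We give a direct proof for both fields. Its two steps adapt the density argument and the two-cone argument of the Besicovitch–Federer projection theorem [12, Ch. 18 and Lem. 15.14].

It suffices to treat the restriction $\tau$ of $\mu_{\mathrm u}$ to a closed ball. Let $\sigma_{A,y}$ be the weak limit, as $\delta\to0$, of
$$(2\delta)^{-m}\,\tau|_{\Phi_A^{-1}B(y,\delta)},$$
whenever this limit exists as a finite measure. Its domain and its values are Borel in $(A,y)$. Apply the differentiation theorem to a countable dense set of continuous test functions. It shows that, for every $A$, the limit exists and equals $\sigma_{A,y}[\tau]$ for a.a. $y$.

Let $G$ be the Borel set of pairs $(A,X)$ such that $\sigma_{A,\Phi_AX}$ exists and has an atom at $X$. All atoms of $\sigma_{A,y}$ lie in the section $G_A$, and $\int\sigma_{A,y}(G_A)\,dy\le\tau(G_A)$. It is therefore enough to show that $G$ is $(\operatorname{vol}\times\tau)$-null. Suppose that it is not.

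If $(A,X)\in G$, then $\tau(\{X\})=0$. So, by (6), almost every pair in $G$ is $L$-regular for some $L$. We can choose $L,M,\theta>0$, with $\operatorname{supp}\tau\subseteq B(0,L)$, such that a subset of $G$ of positive measure consists of $L$-regular pairs satisfying
$$\tau\big(\Phi_A^{-1}B(\Phi_AX,\delta)\big)\le M\delta^m\ \text{ for all }\delta>0,\qquad \sigma_{A,\Phi_AX}(\{X\})\ge\theta.\tag{8}$$
Below, $C$ denotes constants that depend only on $L,m,n$.

Let $\eta>0$ be a number to be chosen in terms of $\theta,L,m,n$. There are $r_0>0$ and a compact set $G'$ of such pairs, still of positive measure, on which also
$$\sigma_{A,\Phi_AX}\big(B(X,r_0)\setminus\{X\}\big)\le\eta .$$
Put $S_X=\{A:(A,X)\in G'\}$. By Lebesgue's density theorem and Fubini's theorem, there are a matrix $A_0$, a number $t_1>0$, and a compact set $K_1$ with $\tau(K_1)>0$ and $\operatorname{diam}K_1\le r_0/2$, such that for $X\in K_1$ and $t\le t_1$,
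$$A_0\in S_X,\qquad \operatorname{vol}\big(Q(A_0,t)\setminus S_X\big)\le\frac\eta M\operatorname{vol}Q(A_0,t).$$
Write $\Phi=\Phi_{A_0}$.

*Step 1: Narrow cones have small mass.* We claim that there is $s_1>0$ such that, for $X\in K_1$, $0<r\le r_0$, and $0<s\le s_1$,
$$\tau\{X':\ r/4\le\|X'-X\|\le r,\ |\Phi(X'-X)|_\infty\le sr\}\le C\eta\,(sr)^m.\tag{9}$$

Fix $X$ and $r$. Let $Z=\{X'\in\operatorname{supp}\tau:r/4\le\|X'-X\|\le r\}$, and write $W=(X'-X)/r$ for $X'\in Z$. Define
$$h_u(A)=(ur)^{-m}\,\tau\{X'\in Z:|\Phi_AW|_\infty\le u\}.$$
We must show that $h_s(A_0)\le C\eta$. By (7), Lemma 4 applies with $c=c_L/4$ to all these $W$ and to balls centered in $S_X$. Let $t_0,c_0$ be its constants. Put $t=s/c_0$ and $Q_0=Q(A_0,t)$, and choose $s_1$ so that $6t\le t_0$ and $2t\le t_1$.

For $u\le s$, Fubini's theorem and (11) give
$$h_s(A_0)\operatorname{vol}Q_0\le C\int_{Q_0}h_u(A)\,dA .$$
We bound this integral as $u\to0$, using three facts.

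(a) If $A\in S_X$, then $h_u(A)\le M$ for all $u$, by (8). Moreover $\limsup_{u\to0}h_u(A)\le2^m\eta$, by weak convergence, since $Z$ is a compact subset of $B(X,r_0)\setminus\{X\}$.

(b) If $A'\in S_X$ and $\operatorname{dist}(A,A')\le1$, then
$$|\Phi_AW-\Phi_{A'}W|_\infty\le(2L+1)\operatorname{dist}(A,A').$$
Together with (a), this gives $h_u(A)\le CM$ whenever $\operatorname{dist}(A,S_X)\le u\le1$.

(c) If $A'\in S_X$ and $u\le t'\le t_0$, then
$$\int_{Q(A',t')}h_u(A)\,dA\le CM\operatorname{vol}Q(A',t').$$
Indeed, by (b), only points $X'$ with $|\Phi_{A'}W|_\infty\le(2L+2)t'$ contribute. Their mass is at most $CM(t'r)^m$ by (8). By (10), each of them is counted on a fraction at most $C(u/t')^m$ of the ball.

Let $D(A)=\operatorname{dist}(A,S_X)$. Since $S_X$ is closed, facts (a) and (b) and the reverse Fatou lemma yield
$$\limsup_{u\to0}\int_{Q_0\cap\{D\le u\}}h_u\le2^m\eta\operatorname{vol}Q_0 .$$

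For $A\in Q_0$ with $D(A)>u$, we have $D(A)<t$, and the ball $Q(A,D(A))$ lies in $Q(A_0,2t)\setminus S_X$. The $5r$-covering lemma provides disjoint balls $Q(A_j,D_j)$ of this kind whose fivefold enlargements cover $Q_0\cap\{D>u\}$. Each enlargement lies in a ball $Q(A_j',6D_j)$ with $A_j'\in S_X$. By (c),
$$\int_{Q_0\cap\{D>u\}}h_u\le CM\sum_j\operatorname{vol}Q(A_j,D_j)\le CM\operatorname{vol}\big(Q(A_0,2t)\setminus S_X\big)\le C\eta\operatorname{vol}Q_0 .$$
This proves (9).

*Step 2: A rectifiable piece.* By (8), the measure $\Phi(\tau|_{K_1})$ is absolutely continuous. Its density is $\sigma_{A_0,y}(K_1)$, which is at least $\theta$ on $\Phi(K_1)$. The differentiation theorem gives $\delta_0>0$ and a Borel set $K_2\subseteq K_1$ with $\tau(K_2)>0$ such that
$$\tau\big(K_1\cap\Phi^{-1}B(\Phi X,\delta)\big)\ge\theta\delta^m\qquad(X\in K_2,\ \delta\le\delta_0).$$

Fix $0<s\le\min\{s_1,\delta_0/r_0\}$ and $X\in K_2$. Let $\tilde X$ be a point farthest from $X$ in the compact set
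$$\{X'\in K_1:|\Phi(X'-X)|_\infty\le s\|X'-X\|\},$$
and put $\ell=\|\tilde X-X\|$. Suppose that $\ell>0$, and consider any $X'\in K_1\cap\Phi^{-1}B(\Phi X,s\ell)$.

Maximality of $\ell$ forces $\|X'-X\|\le\ell$. Hence $X'$ is within distance $2\ell$ of both $X$ and $\tilde X$, and $\Phi X'$ is within distance $2s\ell$ of both $\Phi X$ and $\Phi\tilde X$. Also, $X'$ is at distance at least $\ell/2$ from one of $X$ and $\tilde X$. Applying (9) at these two points with $r=2\ell$, we obtain
$$\theta(s\ell)^m\le2C\eta\,(2s\ell)^m .$$
This is impossible if $\eta<\theta/(2^{m+1}C)$, which is how we choose $\eta$.

Thus $\ell=0$ for every $X\in K_2$, so $\Phi$ has a Lipschitz inverse on $\Phi(K_2)$. Consequently $K_2$ is $m$-rectifiable. Furthermore $\tau|_{K_2}\ll\mathcal H^m$, because $\Phi$ maps $\mathcal H^m$-null sets to Lebesgue null sets and $\Phi(\tau|_{K_1})$ is absolutely continuous. Adding $K_2$ to $E$ contradicts the maximality in Definition 4. ∎

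## VI. Proof of Theorem 3

In an analytic family, the intensities of two signals can be tangent to high order as functions of the parameter, and the estimate behind Lemma 2 fails. We remove the tangency by lifting to a space of jets.

We use the following results of De Philippis, Marchese, Merlo, Pinamonti, and Rindler [11]. Each Radon measure $\lambda$ on a Carnot group has a *decomposability bundle* $V(\lambda,\cdot)$, a measurable field of homogeneous subgroups, with two properties.

- If an integral of length measures on pieces of horizontal Lipschitz curves is absolutely continuous with respect to $\lambda$, then almost all of these pieces are almost everywhere tangent to $V(\lambda,\cdot)$.
- Every Lipschitz function is Pansu differentiable along $V(\lambda,\cdot)$ at $\lambda$-almost every point.

Their converse of Pansu's theorem states that if every Lipschitz function is Pansu differentiable $\lambda$-almost everywhere, then $\lambda$ is absolutely continuous with respect to Haar measure. In particular, this holds when $V(\lambda,\cdot)$ is the whole group $\lambda$-almost everywhere. Theorem 2 does not rely on these results.

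**Lemma 3.** *Let $k\ge1$ and $q\in\mathbb R$. Let $\boldsymbol\varphi$ be a random smooth function on an open subset of $\mathbb R$, and let $\mathbf s$ be an independent random point of that set having a density. Let $\lambda_-$ and $\lambda_+$ be the laws of*
$$\big(\mathbf s,\boldsymbol\varphi(\mathbf s),\dots,\boldsymbol\varphi^{(k-1)}(\mathbf s)\big)\in\mathbb R^{k+1},$$
*restricted to the events $\boldsymbol\varphi^{(k)}(\mathbf s)<q$ and $\boldsymbol\varphi^{(k)}(\mathbf s)>q$, respectively. Then $\lambda=\lambda_-\wedge\lambda_+$ is absolutely continuous.*

*Proof.* The jet space $\mathbb R^{k+1}$, with coordinates $(s,u_0,\dots,u_{k-1})$, is a Carnot group [17]. Its Haar measure is Lebesgue measure, and its horizontal layer is spanned by
$$V_1=\partial_s+\sum_{l=0}^{k-2}u_{l+1}\partial_{u_l},\qquad V_2=\partial_{u_{k-1}} .$$
The curve $s\mapsto(s,\varphi(s),\dots,\varphi^{(k-1)}(s))$ is horizontal, with velocity $V_1+\varphi^{(k)}(s)V_2$.

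By independence, $\lambda_-$ is equivalent to an integral of length measures on pieces of such curves, along which $\varphi^{(k)}<q$. Restrict these pieces to the set where $d\lambda/d\lambda_->0$. The resulting integral is equivalent to $\lambda$. Hence, $\lambda$-almost everywhere, $V(\lambda,\cdot)$ contains a direction $V_1+cV_2$ with $c<q$. The same argument for $\lambda_+$ gives such a direction with $c>q$. These two directions generate the group, so $\lambda$ is absolutely continuous. ∎

Let $\mathbf z_1,\dots,\mathbf z_m$ be independent of each other and of $\mathbf X$, with positive densities on $\Omega$. Put $\mathbf y=\Phi_{A(\mathbf z)}\mathbf X$. Let $\mathbf X'$ be a conditionally independent copy of $\mathbf X$ given $(\mathbf z,\mathbf y)$. Then $(\mathbf z,\mathbf X')$ has the same law as $(\mathbf z,\mathbf X)$, and $\Phi_{A(\mathbf z)}\mathbf X'=\mathbf y$. Define
$$\kappa(S)=\mathrm P[(\mathbf z,\mathbf y)\in S,\ \mathbf X\ne\mathbf X'].$$

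It suffices to show that $\kappa$ is absolutely continuous. Indeed, in that case, for a.a. $z$, the measure
$$\mathrm P[\mathbf X\ne\mathbf X'\mid z,y]\,d\nu_{A(z)}(y)$$
is absolutely continuous. The conditional probability then vanishes over the singular part of $\nu_{A(z)}$. This gives (4) for $A(z)$, and (3) yields $P_e(A(z))\le\alpha(A(z))$.

We first fix $i$ and show that $\kappa(S)=0$ whenever $S$ is Borel and all its sections in the variable $y_i$ are null. For a nonzero $\xi\in\mathbb Q^p$, write $\mathbf z_i=\mathbf z_i^\perp+\mathbf s\xi$ with $\mathbf z_i^\perp\perp\xi$, and put
$$\varphi_X(s)=a(\mathbf z_i^\perp+s\xi)^*\,X\,a(\mathbf z_i^\perp+s\xi).$$

If $\mathbf X\ne\mathbf X'$, the analytic function $a(\cdot)^*(\mathbf X-\mathbf X')a(\cdot)$ vanishes at $\mathbf z_i$ but not identically. It therefore has a zero of finite order at $\mathbf z_i$ in some rational direction. Thus $\{\mathbf X\ne\mathbf X'\}$ is covered by countably many events $\mathcal E$, indexed by $\xi$, $k\ge1$, and $q\in\mathbb Q$, on which

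- $\varphi^{(l)}_{\mathbf X}(\mathbf s)=\varphi^{(l)}_{\mathbf X'}(\mathbf s)$ for $0\le l<k$, and
- $q$ lies strictly between $\varphi^{(k)}_{\mathbf X}(\mathbf s)$ and $\varphi^{(k)}_{\mathbf X'}(\mathbf s)$.

Fix one such event, and condition on $\mathbf z_i^\perp$ and on $(\mathbf z_j,\mathbf y_j)_{j\ne i}$. Under this conditioning, $\mathbf s$ has a density and is independent of $\mathbf X$. Moreover, $(\mathbf s,\mathbf X')$ has the same law as $(\mathbf s,\mathbf X)$. Apply Lemma 3 with $\boldsymbol\varphi=\varphi_{\mathbf X}$.

On $\mathcal E$ the two jets of order $k-1$ coincide, and the $k$th derivatives lie on opposite sides of $q$. So the law of the common jet, restricted to $\mathcal E$, is at most $2\lambda_-$ and at most $2\lambda_+$. It is therefore absolutely continuous, and so is its marginal in the coordinates $(\mathbf s,\mathbf y_i)$. The corresponding section of $S$ is a null subset of the plane, so $\mathrm P[(\mathbf z,\mathbf y)\in S,\ \mathcal E]=0$. Summing over $\mathcal E$ gives $\kappa(S)=0$.

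Finally, let $S\subseteq\Omega^m\times\mathbb R^m$ be any Lebesgue null Borel set. Remove the points of $S$ that lie in a null $y_m$-section. By the preceding argument they form a $\kappa$-null set. By Fubini's theorem, the rest lies in $S'\times\mathbb R$, where $S'$ is a null Borel set in the variables $(z,y_1,\dots,y_{m-1})$. Repeat this with $y_{m-1},\dots,y_1$. What remains lies in $S''\times\mathbb R^m$ with $S''\subseteq\Omega^m$ null, and this set is $\kappa$-null because $\mathbf z$ has a density. ∎

## VII. A Two-Sided Concentration of Measure Result

The concentration estimate in [1, Lem. 3] is an upper bound with a logarithmic factor. Away from the critical points of the quadratic form, the logarithm disappears and there is a matching lower bound.

**Lemma 4.** *For $c,L>0$ there are $t_0\in(0,1]$ and $c_0,C>0$, depending only on $c,L,m,n$, with the following property. Let $W$ be self-adjoint with $\|W\|\le1$. Let $A$ satisfy $\|a_i\|\le L$ and $\|Wa_i\|\ge c$ for all $i$. If $0<t\le t_0$ and $\mathbf A$ is uniform on $Q(A,t)$, then*
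$$\mathrm P[|\Phi_{\mathbf A}W|_\infty\le u]\le C(u/t)^m\qquad\text{for all }u>0.\tag{10}$$
*If in addition $|\Phi_AW|_\infty\le c_0t$, then*
$$\mathrm P[|\Phi_{\mathbf A}W|_\infty\le u]\ge C^{-1}(u/t)^m\qquad\text{for }0<u\le c_0t.\tag{11}$$

*Proof.* The rows of $\mathbf A$ are independent, so we may assume $m=1$ and write $a=a_1$. Regard $\mathbb K^n$ as a real Euclidean space. Set
$$t_0=\min\{1,c/2\},\quad c_0=c/8,\quad \psi(b)=b^*Wb,\quad \xi=Wa/\|Wa\|.$$
On the ball $\|b-a\|<t$, the function $\psi$ is Lipschitz with constant $\Lambda=2(L+1)$, and
$$\partial_\xi\psi(b)=2\operatorname{Re}(\xi^*Wb)\ge2c-2t\ge c .$$
Every chord parallel to $\xi$ therefore meets $\{|\psi|\le u\}$ in length at most $2u/c$. Integrating over the chords gives (10).

For (11), let $b$ range over the disk centered at $a$, orthogonal to $\xi$, of radius $t\min\{1/2,c/(8\Lambda)\}$. Then $|\psi(b)|\le ct/4$. The segment from $b-t\xi/2$ to $b+t\xi/2$ lies in the ball. At its endpoints, $\psi\le-ct/4$ and $\psi\ge ct/4$, respectively. So the segment meets $\{|\psi|\le u\}$ in length at least $2u/\Lambda$. Integrating over the disk gives (11). ∎

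## VIII. A Property of Differences of Rank-One Matrices

**Lemma 5.** *Let $X,X'\in\mathcal X$ and $a\in\mathbb K^n$ satisfy $\|X\|,\|X'\|,\|a\|\le L$ and $a^*Xa\ge1/L$. Then*
$$\|X-X'\|\le2L(1+L^2)\,\|(X-X')a\| .$$

*Proof.* Write $X=uu^*$ and $X'=vv^*$, choosing the phases so that $\gamma=u^*a\ge L^{-1/2}$ and $\gamma'=v^*a\ge0$. Note that $\|u\|,\|v\|\le L^{1/2}$. Put
$$w=(X-X')a=\gamma u-\gamma'v .$$
Since $a^*w=\gamma^2-\gamma'^2$, we have
$$|\gamma-\gamma'|\le\|a\|\,\|w\|/\gamma\le L^{3/2}\|w\| .$$
The identity $\gamma(u-v)=w-(\gamma-\gamma')v$ now gives $\|u-v\|\le L^{1/2}(1+L^2)\|w\|$. The claim follows from $\|X-X'\|\le(\|u\|+\|v\|)\|u-v\|$. ∎
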